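\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Exact Maximum of the Higher Spreads of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $(i,j)$-spread of a graph $G$ of order $n$ is
$\lambda_{i+1}(G)-\lambda_{n-j}(G)$, and $s_{i,j}$ denotes the limit of
its maximum divided by $n$. Brooks, Linz and Lu posed the problem of
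finding these constants and conjectured formulas for $s_{0,j}$,
$s_{1,j}$ and $s_{i,0}$. We determine $s_{0,j}$ for all sufficiently
large $j$. For such $j$, every graph of every order $n>j$, with loops
allowed, satisfies
$\lambda_1(G)-\lambda_{n-j}(G)\leq\frac{4j+8}{4j+7}n$. Equality holds
exactly when the complement consists of $j+2$ looped cliques of order
$2n/(4j+7)$ together with isolated vertices. Previously $s_{0,j}$ was
known only for $j=0$. The inequality fails for $j\leq2$, so some
restriction on $j$ is necessary. We also show that the conjectured
values of $s_{1,j}$ and $s_{i,0}$ are too small for every $j\geq1$ and
every $i\geq2$. The upper bound comes from a trace identity and an
inequality for the tail of the spectrum, which we obtain from an
approximate clique decomposition of the complement.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and may have one loop at each vertex.
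Their adjacency matrices are thus the symmetric $0$--$1$ matrices, and
the complement is defined by $A(\overline G)=J-A(G)$, where $J$ is the
all-ones matrix. A \emph{looped clique} is a graph with adjacency matrix
$J$. Let $\lambda_1(G)\geq\cdots\geq\lambda_n(G)$ be the eigenvalues of
a graph $G$ of order $n$, and for $i,j\geq0$ put
\[
 s_{i,j}=\lim_{n\to\infty}\frac1n\max_{|V(G)|=n}
 \bigl(\lambda_{i+1}(G)-\lambda_{n-j}(G)\bigr).
\]
The limit exists by a theorem of Nikiforov \cite{Nikiforov2006}.
Deleting all loops moves each eigenvalue by at most one, so simple
graphs give the same limit.

The constant $s_{0,0}$ belongs to the ordinary spread, studied by
Gregory, Hershkowitz and Kirkland \cite{GHK2001}. Breen, Riasanovsky,
Tait and Urschel \cite{BRTU2022} proved that $s_{0,0}=2/\sqrt3$. Other
combinations of two extreme eigenvalues have been settled recently.
Kumar, Liu, Monterde, Pragada and Tait \cite{KumarEtAl2026} proved that
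$\lambda_1+\lambda_2\leq8n/7$, and Huang and Wei \cite{HuangWei2026}
found the maximizer of this sum at every order. Paulin
\cite{Paulin2026} and Hou and Lu \cite{HouLu2026} described the
asymptotic ranges of $(\lambda_1,\lambda_2)$ and
$(\lambda_1,\lambda_n)$, respectively.

The general constants $s_{i,j}$ were introduced by Brooks, Linz and Lu
\cite{BLL}. They evaluated $s_{k,k-1}$ whenever a symmetric Hadamard
matrix of order $2k$ exists, and proved that
\begin{equation}\label{eq:BLL}
 \frac{2j+5+\sqrt{4j^2+16j+17}}{4(j+2)}\leq s_{0,j}
 \leq\frac12\left(1+\sqrt{\frac{j+2}{j+1}}\right).
\end{equation}
Their Conjectures~1 and~2 assert that $s_{1,j}=(j+2)/(2j+3)$ and
$s_{i,0}=(i+1)/(2i+1)$, and their Conjecture~3 asserts that the lower
bound in \eqref{eq:BLL} is exact for $j\geq1$.

A better candidate for $s_{0,j}$ occurs in the work of Agarwal et al.\
\cite{AgarwalEtAl2026} on Nordhaus--Gaddum sums, which also updates the
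numerical lower bounds of \cite{BLL} for small indices. When
$(4j+7)\mid n$, let $G^\star_{n,j}$ be the graph of order $n$ whose
complement consists of $j+2$ disjoint looped cliques of order
$2n/(4j+7)$ and isolated vertices. They observed that this graph has
$\lambda_1(G)+\lambda_{j+2}(\overline G)=\frac{4j+8}{4j+7}n$, and that
$\lambda_{j+2}(\overline G)\leq-\lambda_{n-j}(G)$ for every graph.
These facts give $s_{0,j}\geq\frac{4j+8}{4j+7}$, which already
contradicts Conjecture~3. An upper bound for the Nordhaus--Gaddum sum,
however, does not bound the spread, which is the larger of the two
quantities. To our knowledge, $s_{0,j}$ has not been determined for any
$j\geq1$. Our main result determines it for all but finitely many $j$,
by an inequality that holds at every order.

\begin{theorem}\label{thm:main}
There is an integer $j_0$ such that, for every $j\geq j_0$ and every
graph $G$ of order $n>j$,
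\begin{equation}\label{eq:main}
 \lambda_1(G)-\lambda_{n-j}(G)\leq\frac{4j+8}{4j+7}\,n.
\end{equation}
Equality holds if and only if $(4j+7)\mid n$ and $G\cong G^\star_{n,j}$.
In particular, $s_{0,j}=\frac{4j+8}{4j+7}$ for $j\geq j_0$.
\end{theorem}

We shall see that $j_0\geq3$. Our argument does not give an explicit
value of $j_0$. The second result disproves the other two conjectures at
every index apart from $s_{1,0}$, which equals $1/\sqrt2$ by \cite{BLL}.

\begin{theorem}\label{thm:counter}
For every $k\geq2$, both $s_{1,k-1}$ and $s_{k,0}$ are strictly greater
than $\frac{k+1}{2k+1}$.
\end{theorem}

The strategy for Theorem~\ref{thm:main} comes from Huang and Wei
\cite{HuangWei2026}. They use trace identities to express the loss of a
graph through the eigenvalues that do not occur in the objective. The
$0$--$1$ structure of the complement then yields an inequality for this
spectral tail, and hence a defect that excludes everything outside one
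explicit family. Their structure is a chain graph, supplied by Ky Fan's
principle. That reduction is not available here, since $-\lambda_{n-j}$
is not a convex function of the matrix. We use instead the fact that the
complement is close to a multiple of a projection, and show that it is
therefore close to a union of nearly edge-disjoint cliques. Cliques that
share vertices must also share edges. The adjacency matrix counts such
an edge only once, and the difference appears in the tail.

Section~\ref{sec:basic} treats the candidate graphs, proves
Theorem~\ref{thm:counter}, and constructs the clique decomposition.
Section~\ref{sec:technical} derives the trace identity and two tail
inequalities, from which Theorem~\ref{thm:main} follows.

\section{Candidate graphs and structural tools}\label{sec:basic}

It is convenient to give the vertices positive weights. Let $\Omega$ be
the vertex set. We write $|X|$ for the weight of a set $X$ and $\int$
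for weighted summation. Pairs of vertices, including edges, are ordered
and carry the product weight. A kernel $M(x,y)$ acts on $L^2(\Omega)$ by
$M\psi(x)=\int M(x,y)\psi(y)\,dy$. Powers and eigenvalues always refer
to this operator, and a graph is identified with its $0$--$1$ kernel.
Thus $H^2(x,y)$ is the weight of the common neighborhood of $x$ and $y$
in $H$. If the weights are rational, then after scaling them to integers
we may replace each vertex by that many twins. This produces ordinary
graphs of arbitrarily large order with the same ratios of nonzero
eigenvalues to total weight.

We use $\|M\|$ for the operator norm and $\|M\|_p$ for the Schatten
norms, so that $\|M\|_2^2=\ip MM$, where
$\ip M{M'}=\iint M(x,y)M'(x,y)$. For symmetric $M$, the positive
semidefinite operators $|M|$ and $M_-=(|M|-M)/2$ are defined spectrally.
The kernel $\psi\otimes\psi$ has entries $\psi(x)\psi(y)$. The symbol
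$\one_X$ denotes both an indicator function and multiplication by it,
and $\psi_X=\one_X\psi$.

We begin by optimizing the family that contains $G^\star_{n,j}$. From
now on $k=j+1$.

\begin{proposition}\label{prop:candidate}
Let $W$ have total weight $n>k+1$, and let its complement consist of
$k+1$ disjoint looped cliques of weight one and isolated vertices. Then
the $k$ smallest eigenvalues of $W$ equal $-1$, and its largest
eigenvalue $\lambda$ satisfies $\lambda+1\leq\frac{4k+4}{4k+3}n$, with
equality exactly when $n=(4k+3)/2$.
\end{proposition}

\begin{proof}
Differences of indicators of the cliques give the eigenvalue $-1$ with
multiplicity $k$. The other nonzero eigenvalues are those of the
quotient
$\left(\begin{smallmatrix}k&n-k-1\\k+1&n-k-1\end{smallmatrix}\right)$.
They are $n-\beta$ and $\beta-1$, where $0<\beta<1$ and
$\beta(n+1-\beta)=k+1$. Hence
\[
 \frac{n}{\lambda+1-n}=\frac{k+1}{\beta(1-\beta)}-1\geq4k+3,
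\]
with equality exactly when $\beta=1/2$, that is, when $n=(4k+3)/2$.
\end{proof}

This family is not optimal for $j\leq2$. For $j=0$ we have
$2/\sqrt3>8/7$. Next let $\mu$ and $-\mu'$ be the eigenvalues of
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ with weights
$1-\alpha$ and $\alpha$, so that $\mu-\mu'=1-\alpha$ and
$\mu\mu'=\alpha(1-\alpha)$. The $k$-th tensor power of this graph has
the eigenvalue $\mu^k$ and $k$ eigenvalues $-\mu^{k-1}\mu'$. Taking
$(k,\alpha)=(2,1/5)$ and $(3,1/7)$ gives
\[
 s_{0,1}\geq\frac{16+8\sqrt2}{25}>\frac{12}{11},\qquad
 s_{0,2}\geq\frac{180+48\sqrt{15}}{343}>\frac{16}{15}.
\]

Theorem~\ref{thm:counter} also follows from a small weighted quotient.
We pass from a sign matrix to a graph by the doubling construction of
Nikiforov \cite{Nikiforov2015}, as in \cite{BLL}.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:counter}}]
Take a vertex $0$ of weight $k+1$, vertices $1,\ldots,k$ of weight one,
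and a vertex $*$ of weight $w=1/(k+2)$. The total weight is $n=2k+1+w$.
Let $M$ be the symmetric kernel with $M(i,i)=M(i,*)=M(*,*)=-1$ for
$1\leq i\leq k$ and all other entries equal to $1$. It has $k-1$
eigenvalues $-2$, together with the eigenvalues of
\[
 \begin{pmatrix}k+1&k&w\\k+1&k-2&-w\\k+1&-k&-w\end{pmatrix}.
\]
The vector $(k,-k-2,-k(k+2))^{\mathsf T}$ gives one more eigenvalue
$-2$. By the trace and determinant, the remaining two are the roots of
$P(t)=t^2-(2k+1-w)t+2(k^2-1)w$. Put $c=(2k+2)/(2k+1)$. Then
$cn-2=2k+cw$, and
\[
 P(cn-2)=w\bigl((2k+cw)(c-k-1)+2k^2-2\bigr)
 <w\bigl(2k(c-1)-2\bigr)<0.
\]
So the largest eigenvalue $\lambda$ of $M$ satisfies
$cn-2<\lambda\leq n$.

Split each vertex $x$ into two vertices $(x,\sigma)$, $\sigma=\pm1$, of
half its weight, and define two graphs by
$W_\pm((x,\sigma),(y,\sigma'))=(1\pm\sigma\sigma'M(x,y))/2$. The nonzero
eigenvalues of $W_\pm$ are $n/2$ and those of $\pm M/2$. Therefore $W_+$
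and $W_-$ show, respectively, that $s_{1,k-1}$ and $s_{k,0}$ are at
least $(\lambda+2)/(2n)>c/2$.
\end{proof}

The next lemma takes the place of the chain-graph reduction. It is an
approximate form of the clique partitions that Krausz \cite{Krausz1943}
used for line graphs. Spectral conditions that force a graph to be close
to a \emph{disjoint} union of cliques appear in
\cite{JinEtAl2025,Lin2026}. Here the cliques may overlap, and the error
must be independent of their number.

\begin{lemma}\label{lem:cliques}
For every $\eps>0$ there is a constant $K$ with the following property.
Let $H$ be a weighted graph and $F=H^2-H$. Then there are sets
$C_1,\ldots,C_p$ such that, with $s=\sum_i\one_{C_i}\otimes\one_{C_i}$,
\begin{enumerate}
\item[(i)] $1-\eps\leq|C_i|\leq1+\eps$ for every $i$;
\item[(ii)] $H^2(x,y)\geq(1-\eps)s(x,y)$ for all $x,y$;
\item[(iii)] the edges on which $s=0$ have weight at most $K\|F\|_2^2$.
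\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\sigma>0$ small in terms of $\eps$. For a pair $e$, let $K_e$ be
the common neighborhood of its ends. Let $b(e)$ be $(|K_e|-1)^2$ plus
the weight of the nonadjacent pairs in $K_e$. A pair $f$ lies in $K_e$
exactly when $e$ lies in $K_f$. Hence the integral of $b$ over the edges
is at most $\|F\|_2^2$.

Call an edge $e$ \emph{good} if $b(e)\leq\sigma^2$, and \emph{bad}
otherwise. A good edge $e=xy$ is \emph{excellent} if the bad edges in
$K_e$ have weight at most $\sigma^2$, and so do the vertices $w\in K_e$
for which $xw$ or $yw$ is bad. By double counting, the edges that are
not excellent have weight at most
\[
 \sigma^{-2}\int_{f\text{ bad}}(1+|K_f|)^2
 \leq9\sigma^{-4}\int_{f\text{ bad}}b(f)\leq9\sigma^{-4}\|F\|_2^2.
\]
For a good edge $e$, call $w\in K_e$ \emph{typical} if its nonneighbors
in $K_e$ have weight at most $\sigma$. The other vertices of $K_e$ have
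weight at most $\sigma$.

Suppose that $e,e'$ are excellent and $|K_e\cap K_{e'}|\geq1/2$. The
intersection contains a good edge $f$ whose ends are typical for both
$e$ and $e'$. Then $K_f$ contains $K_e\cup K_{e'}$ up to weight
$4\sigma$, and so $|K_e\triangle K_{e'}|\leq12\sigma$.

Among the sets $K_e$ with $e$ excellent, take a maximal family
$K_1,\ldots,K_p$ whose pairwise intersections have weight less than
$1/2$. Give an edge $f$ color $i$ if $|K_f\triangle K_i|\leq1/10$. No
edge receives two colors. Let $C_i$ consist of the vertices $x$ such
that $xw$ is an edge of color $i$ for all $w\in K_i$ outside a set of
weight at most $14\sigma$.

If $x,y\in C_i$, the vertices joined to both in color $i$ have weight at
least $1-29\sigma$. These sets are disjoint for different $i$, which
proves (ii). If $e=xy$ is excellent, then
$|K_e\triangle K_i|\leq12\sigma$ for some $i$. For every typical
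$w\in K_e$ with $xw$ good we have $|K_{xw}\triangle K_e|\leq4\sigma$, so
$xw$ has color $i$. Thus $x\in C_i$, and likewise $y\in C_i$. This
proves (iii).

Every good edge between typical vertices of $K_i$ has color $i$. Hence
$C_i$ contains each typical vertex of $K_i$ whose bad edges into $K_i$
have weight at most $\sigma$, and $|C_i|\geq1-3\sigma$. Conversely, each
$x\in C_i$ belongs to $K_f$ for a set of good edges $f$ in $K_i$ of
weight at least $(1-15\sigma)^2-2\sigma^2$. Counting these incidences
gives $|C_i|\bigl((1-15\sigma)^2-2\sigma^2\bigr)\leq(1+\sigma)^3$, and
(i) follows.
\end{proof}

The entries of $s$ are integers, while those of $H$ are at most one. The
following inequality measures the resulting discrepancy.

\begin{lemma}\label{lem:variance}
Let $\xi\in\{0,1\}$ and $s\in\{0,1,2,\ldots\}$ be bounded random
variables with means $y$ and $\gamma$. Then
\[
 \Var(\xi-s)\geq\tfrac12\mathbb E\,s(s-1)+\tfrac12\gamma(y-\gamma).
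\]
\end{lemma}

\begin{proof}
If $\gamma\geq2y$, use $\Var(\xi-s)\geq\frac12\Var s-\Var\xi$ and
$\Var\xi=y(1-y)\leq\frac12\gamma(1-y)$. Otherwise use the pointwise
bound $(\xi-s)^2\geq\frac12s(s-1)+\max(\xi-s,0)$. It gives
\[
 \Var(\xi-s)-\tfrac12\mathbb E\,s(s-1)\geq\max(y-\gamma,0)-(y-\gamma)^2.
\]
For $\gamma\leq y$ the right side equals
$(y-\gamma)(1-y+\gamma)\geq\gamma(y-\gamma)$. For $y\leq\gamma\leq2y$ it
is at least $-\frac12\gamma(\gamma-y)$.
\end{proof}

The last tool is a standard device for separating scales.

\begin{lemma}\label{lem:selection}
Let $\psi_k$ be functions on weighted sets, with $\|\psi_k\|$ bounded,
and let $\eps>0$. There are a subsequence and a number $b>0$ such that,
along this subsequence, $\limsup\|\one_{X_k}\psi_k\|\leq\eps$ for all
sets $X_k\subseteq\{|\psi_k|\leq b\}$ of bounded weight.
\end{lemma}

\begin{proof}
Pass to a subsequence on which the integral of $\psi_k^2$ over
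$\{2^{-i-1}<|\psi_k|\leq2^{-i}\}$ tends to a limit $c_i$ for each
$i\geq0$. Then $\sum c_i<\infty$. Take $b=2^{-i_0}$ with
$\sum_{i\geq i_0}c_i\leq\eps^2$. For every $i$ we obtain
$\limsup\int_{X_k}\psi_k^2\leq\eps^2+4^{-i}\sup_k|X_k|$.
\end{proof}

\section{Tail estimates and proof of the main theorem}
\label{sec:technical}

Throughout this section, $k=j+1$ tends to infinity along a sequence, and
for each $k$ we are given a graph $G$ for which the left side of
\eqref{eq:main} is at least the right side. Since
$\lambda_1(G)\leq|V(G)|$, its $k$-th smallest eigenvalue is at most
$-|V(G)|/(4k+3)$, and $|V(G)|>k$. Give all vertices the same weight,
less than $4$, so that this eigenvalue becomes $-1$. Call the weighted
graph $W$, and let $n$ now denote its total weight.

Let $\lambda=n-\beta$ be the largest eigenvalue of $W$, with unit
eigenvector $f\geq0$. Our assumption reads
\begin{equation}\label{eq:assumption}
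 n\leq(4k+3)(1-\beta).
\end{equation}
Put
\[
 H=J-W,\quad d=H\one,\quad m=\textstyle\int d,\quad F=H^2-H,\quad
 A=\lambda f\otimes f-W.
\]
Write $\nu_1\geq\cdots\geq\nu_k=1$ and $\tau\geq0$ for the $k+1$ largest
eigenvalues of $A$. The \emph{tail} $E$ is the spectral part of $A$
belonging to all its other eigenvalues. Set
\[
 \chi=\sum_{i=1}^k(\nu_i^2-1),\qquad\eta=\|E\|_2^2,
 \qquad\text{so that}\qquad\|A\|_2^2=k+\chi+\tau^2+\eta.
\]

\begin{lemma}\label{lem:apriori}
We have $\beta=\frac12+o(1)$, $n=2k+o(k)$, $m=k+O(1)$ and
$\chi+\tau^2+\eta\leq\frac34$. The norms $\|H\|$ and $\|F\|_2$ are
bounded. If $\Pi$ is the projection onto $\one^\perp$, then
\begin{equation}\label{eq:AH}
 \|A-\Pi H\Pi\|=O(1/k),\qquad
 \|F+E\|_1=O\bigl(\|F\|_2+\sqrt\eta+\chi\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\|W\|_2^2=\ip\one{W\one}=n^2-m\leq n\lambda$, inequality
\eqref{eq:assumption} gives
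\[
 k\leq\|A\|_2^2=n^2-m-\lambda^2\leq\lambda\beta\leq n\beta
 \leq(4k+3)\beta(1-\beta)\leq k+\tfrac34.
\]
Also $m-n\beta=\lambda\beta-\|A\|_2^2=O(1)$. This proves the first
sentence. Write $\one=\ip\one ff+v$. Then
$m-n\beta=\lambda\|v\|^2+\ip v{Av}$, so $\|v\|^2=O(1/k)$ and
$\|f-\one/\sqrt n\|=O(1/k)$. Consequently $H-A=J-\lambda f\otimes f$ has
bounded norm and rank at most two. As $A+v\otimes v$ is the compression
of $H$ to $f^\perp$, the first estimate in \eqref{eq:AH} follows.

Finally, $F+E=(F-A^2+A)+(A^2-A+E)$ is the sum of an operator of bounded
norm and rank at most seven and a positive semidefinite operator of
trace at most $\chi+\eta$. Hence $\|F\|_2=O(1)$. The first summand has
$2$-norm at most $\|F\|_2+\sqrt\eta+\chi+\eta$, which gives the second
estimate.
\end{proof}

We compare $W$ with a quotient on two parts. If $d(x)\leq1-\sigma$, then
$|F(x,y)|\geq\sigma$ on every edge $xy$ of $H$. Therefore
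$\int_{\{d\leq1-\sigma\}}d\leq\sigma^{-2}\|F\|_2^2$ for all $\sigma>0$,
and the set $U_0=\{d\geq1/2\}$ has weight at most $k+o(k)$. Pass to a
subsequence on which $|U_0|/k$ converges. If the limit is one, let
$U=U_0$. Otherwise let $U$ be any set of weight $k+O(1)$ containing
$U_0$. Define
\[
 g=\one_U,\quad z=\one-g,\quad\hat g=\frac g{\|g\|},\quad
 a=\frac m{|U|},\quad q=\frac{d-ag}{\sqrt n},\quad
 \zeta=\frac{Hz}{\sqrt n},\quad r=q-2\zeta.
\]
Put $\delta=\|q\|^2$ and $\ell=\ip r{Ar}$, and define the \emph{defect}
\[
 D=\chi+\eta+\delta+|a-1|+\|F\|_2^2.
\]
We have $a\to1$, $D=O(1)$, and $\ip zd\leq4\|F\|_2^2\leq4D$. Our aim is
to prove that $D=0$ for large $k$, so errors are measured relative to
$D$. Errors in functions are meant in the $L^2$ norm. Since
$\ip r\one=-2\ip zd/\sqrt n$, \eqref{eq:AH} gives
\begin{equation}\label{eq:ell}
 \ip r\one=O(D/\sqrt k),\qquad\ell=\ip r{Hr}+o(D).
\end{equation}
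Moreover, $\ip{q-\zeta}\zeta=\ip{Hg-ag}{Hz}/n\geq-a\ip zd/n$, and hence
\begin{equation}\label{eq:r}
 \|r\|^2\leq\delta+o(D),\qquad
 \|q-\zeta\|^2+\|\zeta\|^2\leq\delta+o(D).
\end{equation}

The next lemma contains the trace identity and its consequence for the
spread.

\begin{lemma}\label{lem:trace}
There are a number $\tau_0=\frac12+o(1)$ and a unit vector $h$ such that
\begin{gather}
 m=k+a^2+\chi+\eta+2\delta+\tau^2-\tau_0^2+o(D),\label{eq:trace}\\
 \tfrac32(a-1)+\chi+\eta+\delta\leq\tau_0^2-\tau^2+o(D),
 \label{eq:master}\\
 Ah=\tau_0h+r+o(\sqrt D),\qquad\ip h{Ah}=\tau_0+o(D),\label{eq:h}\\
 \|H-A+\tau_0h\otimes h-a\hat g\otimes\hat g\|_2
 =O(\sqrt\delta)+o(\sqrt D).\label{eq:HA}
\end{gather}
\end{lemma}

\begin{proof}
Write $W_0=J-a\hat g\otimes\hat g$ in spectral form as
$\lambda_0f_0\otimes f_0-\tau_0h\otimes h$. Its quotient matrix has
trace $n-a$ and determinant $-a(n-|U|)$. Thus $\tau_0\to1/2$ and
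\begin{equation}\label{eq:quotient}
 \lambda_0^2+\tau_0^2=n^2+a^2-2m,\qquad(n-\lambda_0)(\lambda_0+a)=m.
\end{equation}
We may take $\sqrt nf_0=c_1\one+c_2z$ and $\sqrt nh=c_3\one-c_4z$, where
$(c_1,c_2,c_3,c_4)\to(1,0,1,2)$.

The operator $V=W_0-W=H-a\hat g\otimes\hat g$ satisfies
$V\one=\sqrt nq$, $Vz=\sqrt n\zeta$ and $\ip\one{V\one}=0$, while
$\ip z{V\one}$ and $\ip z{Vz}$ are $O(D)$. It follows that
\[
 Vf_0=q+o(\sqrt D),\qquad Vh=r+o(\sqrt D),\qquad\ip{f_0}{Vf_0}=o(D/k),
\]
and that $\ip{f_0}{Vh}$ and $\ip h{Vh}$ are $O(D/k)$. So
$\lambda'=\ip{f_0}{Wf_0}$ equals $\lambda_0+o(D/k)$, and
$\|(W-\lambda')f_0\|^2=\delta+o(D)$. All eigenvalues of $W$ other than
$\lambda$ are bounded. Hence the angle $\alpha$ between $f$ and $f_0$
satisfies $n^2\sin^2\alpha=\delta+o(D)$, and
$\lambda-\lambda'=(n+O(1))\sin^2\alpha$. Therefore
\begin{equation}\label{eq:lambda}
 \lambda=\lambda_0+\frac{\delta+o(D)}n.
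\end{equation}
The operator in \eqref{eq:HA} equals
$\lambda_0f_0\otimes f_0-\lambda f\otimes f$, so that estimate follows.
Next, $(\lambda+\tau_0)\ip fh=-\ip f{Vh}=O(D/k)$ and
$Ah=\lambda\ip fhf+\tau_0h+Vh$, which give \eqref{eq:h}.

Subtracting the first identity in \eqref{eq:quotient} from
$n^2-m=\lambda^2+k+\chi+\tau^2+\eta$ and using \eqref{eq:lambda} yields
\eqref{eq:trace}. The second identity and \eqref{eq:lambda} yield
$\beta(n-\beta+a)=m-\delta+o(D)$. By \eqref{eq:assumption},
$\beta(n-\beta+1)\leq(4k+4)\beta(1-\beta)\leq k+1$. Hence
$m-\delta-\beta(a-1)\leq k+1+o(D)$, and substituting \eqref{eq:trace}
gives \eqref{eq:master}.
\end{proof}

By \eqref{eq:master}, the main task is to limit how far $\tau$ can fall
below $\tau_0$. The operator $A$ has no eigenvalue in $(\tau,1)$. So
$(A-1)(A-\tau)$ is positive semidefinite, and so is
$(A-1)(A-\tau)(A+\frac12)$ when $\eta\leq1/4$. Expand these polynomials
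about $\ip h{Ah}$ and evaluate their quadratic forms at $h$. By
\eqref{eq:h},
\begin{align}
 \|r\|^2&\geq(1-\tau_0)(\tau_0-\tau)-o(D),\label{eq:M1}\\
 \ell+(2\tau_0-\tau-\tfrac12)\|r\|^2
 &\geq(1-\tau_0)(\tau_0-\tau)(\tau_0+\tfrac12)-o(D)
 \qquad(\eta\leq\tfrac14).\label{eq:M2}
\end{align}
A small $\tau$ thus forces a large $\ell$. The two tail inequalities
below show that a large $\ell$ in turn forces a large $\eta$.

Fix a small $\eps>0$ and apply Lemma~\ref{lem:cliques} to $H$. Constants
in $O(\cdot)$ remain independent of $\eps$. The symbols $O_\eps$ and
$o$, and the word ``bounded'', refer to $k\to\infty$ with $\eps$ fixed.
Put $R=H-s$ and $t(x)=s(x,x)$. Define $N:L^2(\Omega)\to\mathbb R^p$ by
$(N\psi)_i=\int_{C_i}\psi$, so that $s=N^*N$, and let $\e\in\mathbb R^p$
be the positive constant unit vector. For $X\subseteq\Omega$, let $B_X$
be the matrix with zero diagonal and off-diagonal entries
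$|C_i\cap C_{i'}\cap X|$. Then
\begin{equation}\label{eq:B}
 \iint_{X\times X}s(s-1)=\|B_X\|_2^2
 \geq2\|B_X\e\|^2-\ip\e{B_X\e}^2,\qquad
 \ip\e{B_X\e}=\frac1p\int_Xt(t-1),
\end{equation}
where the integrands are formed pointwise. The inequality holds for
every symmetric matrix, as one sees in an orthonormal basis containing
$\e$. Given a symmetric kernel $\Gamma$, define $\Psi\geq0$ by
\[
 \Psi(x)^2=|\Gamma|(x,x)+R^2(x,x)+r(x)^2+\zeta(x)^2.
\]
Since $R$ has integer entries, $\int|R(x,y)|\,dy\leq\Psi(x)^2$. The
Cauchy--Schwarz inequality and the Schur test give
\begin{equation}\label{eq:Psi}
 |\Gamma(x,y)|\leq\Psi(x)\Psi(y),\qquad
 \|\one_XR\one_Y\|\leq\max_X\Psi\cdot\max_Y\Psi.
\end{equation}

\begin{lemma}\label{lem:model}
We have $\|R\|_2^2=O_\eps(D)$, $\|B_\Omega\|_2^2=O(D)$, $\|N\|=O(1)$,
$\|NN^*-I\|_2^2=O_\eps(D)$ and $p=k+o(k)$. At every pair $(x,y)$ with
$\Psi(x)\Psi(y)\leq\eps$,
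\begin{equation}\label{eq:double}
 \bigl(\Gamma(x,y)-F(x,y)\bigr)^2
 \geq(\tfrac12-3\eps)\,s(x,y)\bigl(s(x,y)-1\bigr).
\end{equation}
If $\Psi$ is bounded on $X$, then
\begin{equation}\label{eq:model}
 r_X=q_X+o(\sqrt D)=\frac{(t-g)_X}{\sqrt n}+o(\sqrt D),\qquad
 Nr_X=\frac{B_X\e}{\sqrt2}+o(\sqrt D).
\end{equation}
\end{lemma}

\begin{proof}
At a pair where $s>H$, Lemma~\ref{lem:cliques}(ii) gives
$F\geq(1-2\eps)(s-H)$. Together with Lemma~\ref{lem:cliques}(iii), this
bounds $R$ and $B_\Omega$. Together with \eqref{eq:Psi} and
$(s-1)^2\geq s(s-1)/2$, it proves \eqref{eq:double}.

The matrix $G=NN^*=\operatorname{diag}(|C_i|)+B_\Omega$ has norm $O(1)$.
It has the same nonzero eigenvalues as $s=H-R$, so
$\|G^2-G\|_2=O_\eps(\sqrt D)$. The diagonal entries of $G^2-G$ are
$|C_i|^2-|C_i|+(B_\Omega^2)_{ii}$. Hence $\sum_i(|C_i|-1)^2=O_\eps(D)$,
which bounds $G-I$. As $\sum_i|C_i|^2=\iint s=m+O_\eps(1)$, we also get
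$p=k+o(k)$.

Suppose that $\Psi\leq\omega$ on $X$. Then
$\|\zeta_X\|^2\leq\omega\int\zeta=O(\omega D/\sqrt k)$ and
$\|(R\one)_X\|^2\leq\omega^2\|R\|_2^2$. Since $d=N^*N\one+R\one$ and
$N^*N\one=t+O_\eps(\sqrt D)$, and since $a-1=o(\sqrt D)$, the formulas
for $r_X$ follow. The $i$-th coordinate of $N(t-g)_X$ is the $i$-th row
sum of $B_X$ plus $|(C_i\cap X)\setminus U|$. Finally,
Lemma~\ref{lem:cliques}(ii) gives $t\leq2d$, so
$\sum_i|C_i\setminus U|^2\leq2\ip zt=O(D)$.
\end{proof}

When the defect is small, the edges covered more than once give the tail
inequality directly.

\begin{lemma}\label{lem:local}
If $D\to0$, then $\eta\geq2\ell-o(D)$.
\end{lemma}

\begin{proof}
Take $\Gamma=F+E$, and put $S=\{\Psi\leq\eps\}$ and
$T=\Omega\setminus S$. By \eqref{eq:AH}, \eqref{eq:r} and
Lemma~\ref{lem:model}, $\|\Psi\|\to0$. Hence $|T|\to0$, and $H^2=H+F$
gives $\|Hr_T\|^2\leq(|T|+\|F\|)\|r_T\|^2=o(D)$. Now \eqref{eq:ell},
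\eqref{eq:Psi} and \eqref{eq:model} show that
\[
 \ell=\|Nr_S\|^2+\ip{r_S}{Rr_S}+o(D)=\tfrac12\|B_S\e\|^2+O(\eps D).
\]
Since $t(t-1)\leq2(t-g)^2$, we have $\ip\e{B_S\e}=O(D)$. Integrating
\eqref{eq:double} over $S\times S$ and using \eqref{eq:B} gives
$\eta\geq\|B_S\e\|^2-O(\eps D)=2\ell-O(\eps D)$ for large $k$. As $\eps$
is arbitrary, the lemma follows.
\end{proof}

For a defect of constant size, a set of bounded weight can carry much of
$r$. On such a set \eqref{eq:double} does not apply, and we use
Lemma~\ref{lem:variance} in its place.

\begin{theorem}\label{thm:tail}
If $\chi+\eta\leq\frac1{16}+o(1)$, then
$\eta\geq\ell-\frac{17}{16}\|r\|^4-o(1)$.
\end{theorem}

\begin{proof}
It suffices to show, for each $\eps$, that every subsequence has a
further subsequence on which the inequality holds up to $O(\eps)$. We
may therefore use Lemma~\ref{lem:selection} freely and absorb $o(1)$
into $O(\eps)$.

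We first construct a partition $\Omega=S\cup L\cup T$. Apply
Lemma~\ref{lem:selection} to the list of eigenvalues of $E$, with
counting measure. This gives a spectral splitting $E=E'+E''$ in which
$E'$ has bounded rank and any bounded number of eigenvalues of $E''$
have Euclidean norm $O(\eps)$. By von Neumann's trace inequality,
\begin{equation}\label{eq:negative}
 \ip{A_-}M\leq\bigl(\|E'\|_2+O(\eps)\bigr)\|M\|_2
 \quad\text{for }M\succeq0\text{ of bounded rank}.
\end{equation}
Take $\Gamma=F+E''$. By \eqref{eq:AH}, $\|\Gamma\|_1$ is bounded, and
hence so is $\|\Psi\|$. Let $b_0$ be given by Lemma~\ref{lem:selection}
for $\Psi$, and put $\Lambda_0=\{\Psi>b_0\}$. Choose constants
$\omega\geq b_0$ and then $0<b\leq b_0$ such that
\[
 |\{\Psi>\omega\}|\,(1+|\Lambda_0|)\leq\eps^2/2,\qquad
 b\,\omega\,(1+\|R\|_2)\leq\eps^2.
\]
Put $S=\{\Psi\leq b\}$. Its complement $\Lambda$ has bounded weight, so
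$\|N\one_\Lambda N^*\|_2=\|\one_\Lambda(H-R)\one_\Lambda\|_2$ is
bounded.

Apply Lemma~\ref{lem:selection} to the norms of the rows of
$N\one_\Lambda N^*$, and discard the boundedly many sets $C_i$ whose
rows exceed the resulting threshold. For every set $\mathcal I$ of
boundedly many retained indices, the corresponding rows $N_{\mathcal I}$
of $N$ satisfy
\begin{equation}\label{eq:rows}
 \|N_{\mathcal I}\one_\Lambda N_{\mathcal I}^*\|_2=O(\eps).
\end{equation}
From here on, $N,s,t,p,B_X,\e$ refer to the retained sets, while $R$ and
$\Psi$ are unchanged. Thus $H=s+s_0+R$, where $s_0$ comes from the
discarded sets, has bounded rank, and has norm $O(1)$. Relations
\eqref{eq:B} and \eqref{eq:double} remain true, and \eqref{eq:model}
remains true with error $o(1)$. Let $S'$ be obtained from $S$ by
removing the discarded sets. Its complement has bounded weight.

Put $R'=s_0+R$ and $\Theta=\one_\Lambda(H^2-s-\Gamma)\one_\Lambda$. We
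have
\[
 H^2-s=N^*(NN^*-I)N+N^*NR'+R'N^*N+(R')^2.
\]
The norms $\|N\one_\Lambda\|_4$, $\|NN^*-I\|_2$ and $\|R'\|_2$ are
bounded, so $\|\Theta\|_{4/3}$ is bounded by H\"older's inequality.
Hence $\Theta$ is within $\eps$, in the $2$-norm, of a spectral
truncation of bounded rank. Let $T$ consist of $\{\Psi>\omega\}$ and the
vertices of $\Lambda$ where one of the unit eigenvectors in this
truncation exceeds a large constant in absolute value. We choose the
constant so that
\begin{equation}\label{eq:T}
 |T|(1+|\Lambda_0|)\leq\eps^2.
\end{equation}
On $L=\Lambda\setminus T$, these eigenvectors and $r$ are bounded.
Partition $L$ into boundedly many cells on which they are all nearly
constant, and let $Q$ be the projection onto the functions that are
supported on $L$ and constant on cells. If the cells are fine enough,
then $\|\one_L\Theta\one_L-Q\Theta Q\|_2$ and $\|r_L-Qr\|$ are
$O(\eps)$.

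We next bound $E''$ from below. Put $\gamma=QsQ$, $\rho=Q(H-s)Q$ and
$B=B_{S\cup L}$. On $L\times L$ we have $E''=H-s-\Theta$.
Lemma~\ref{lem:variance}, applied on each product of two cells, gives
\[
 \|\one_LE''\one_L\|_2^2\geq\|\one_L(H-s)\one_L-\rho\|_2^2-O(\eps)
 \geq\tfrac12\|B_L\|_2^2+\tfrac12\ip\rho\gamma-O(\eps).
\]
All other pairs in $S\cup L$ satisfy \eqref{eq:double}. Using the pairs
in $S$ alone, and then all pairs in $S\cup L$, we obtain
\begin{equation}\label{eq:noise}
 \|B_S\|_2^2\leq\tfrac18+O(\eps),\qquad
 \|E''\|_2^2\geq\tfrac12\|B\|_2^2+\tfrac12\ip\rho\gamma-O(\eps).
\end{equation}

To express this in terms of $r$, put $r_0=r_S+r_L$ and
\[
 \varphi=QN^*\e,\qquad
 \gamma'=\gamma-\varphi\otimes\varphi
 =QN^*(I-\e\e^{\mathsf T})NQ\succeq0.
\]
Since $N^*\e=t/\sqrt p$, \eqref{eq:model} gives
$\varphi=\sqrt2\,r_L+O(\eps)$. By \eqref{eq:Psi},
$\one_{S\cup L}Rr_S=O(\eps)$, and by the choice of $b_0$,
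$s_0r_S=s_0r_{S\setminus S'}=O(\eps)$. Hence \eqref{eq:model} yields
\[
 \ip{r_0}{Hr_0}=\tfrac12\|B\e\|^2+\tfrac12\ip\varphi{\rho\varphi}+O(\eps),
 \qquad
 \ip{r_S}{Hr_S}\leq\tfrac12\|B_S\|_2^2+O(\eps).
\]
We have $t(t-1)\leq(t-g)^2+g(t-g)$ and
$\int_{S\cup L}g(t-g)\leq\int t-|U|+|T|=o(k)$. Thus
$0\leq\ip\e{B\e}\leq2\|r_0\|^2+o(1)$, and \eqref{eq:B} gives
$\frac12\|B\e\|^2\leq\frac14\|B\|_2^2+\|r_0\|^4+o(1)$.

The matrix $C=NQN^*$ has bounded rank, $\|C\|_2=\|\gamma\|_2$, and
$0\preceq C\preceq B_L+\operatorname{diag}(|C_i\cap L|)$. Pair the last
inequality with $C$, and bound the diagonal term by \eqref{eq:rows} and
the trace inequality. This gives $\|\gamma\|_2\leq\|B_L\|_2+O(\eps)$. In
particular, $\|\gamma'\|_2\leq\|\gamma\|_2=O(1)$. As $B_S$ and $B_L$
have nonnegative entries,
$\|B\|_2^2\geq\|B_S\|_2^2+\|\gamma\|_2^2-O(\eps)$. Also
\[
 \ip\rho\gamma=\ip\varphi{\rho\varphi}+\ip H{\gamma'}-\ip\gamma{\gamma'},
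 \qquad\|\gamma\|_2^2-2\ip\gamma{\gamma'}\geq-\|\gamma'\|_2^2.
\]
Split the term $\frac12\|B\|_2^2$ in \eqref{eq:noise} into two equal
parts, and use one of our two lower bounds for $\|B\|_2^2$ on each. The
result is
\begin{equation}\label{eq:noise2}
 \|E''\|_2^2\geq\ip{r_0}{Hr_0}+\tfrac12\ip{r_S}{Hr_S}-\|r_0\|^4
 +\tfrac12\ip H{\gamma'}-\tfrac14\|\gamma'\|_2^2-O(\eps).
\end{equation}

We now estimate $\ip H{\gamma'}$. Let $\psi$ lie in the range of $Q$,
and put $v=N\psi$. Since $L$ has bounded weight, \eqref{eq:AH} and
\eqref{eq:model} give
\[
 \|A\psi\|^2=\|H\psi\|^2-\frac{\ip d\psi^2}n+o(\|\psi\|^2)
 =\|H\psi\|^2-\tfrac12\ip\varphi\psi^2+o(\|\psi\|^2).
\]
On $S'$ we have $H\psi=N^*v+R\psi$, so
$\|H\psi\|^2\geq(1-\eps)\|\one_{S'}N^*v\|^2-\eps^{-1}\|\one_SR\psi\|^2$.
By the Perron--Frobenius theorem and \eqref{eq:noise}, the least
eigenvalue of $B_{S'}$ is at least
$-\|B_{S'}\|_2/\sqrt2\geq-\frac14-O(\eps)$. The set
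$\mathcal I=\{i:|C_i\setminus S'|>\eps\}$ has bounded size, because
$\|N\one_{\Omega\setminus S'}\|$ is bounded. Therefore
\[
 \|\one_{S'}N^*v\|^2=\sum_i|C_i\cap S'|v_i^2+\ip v{B_{S'}v}
 \geq\bigl(\tfrac34-O(\eps)\bigr)\|v\|^2-\|N_{\mathcal I}\psi\|^2.
\]
Altogether,
\[
 QA^2Q\succeq\bigl(\tfrac34-O(\eps)\bigr)\gamma
 -\tfrac12\varphi\otimes\varphi
 -Q\bigl(N_{\mathcal I}^*N_{\mathcal I}+\eps^{-1}R\one_SR+o(1)\bigr)Q.
\]
The last term has $2$-norm $O(\eps)$, by \eqref{eq:rows} and the bound
$\|\one_LR\one_SR\one_L\|_2\leq b\omega\|R\|_2\leq\eps^2$. Pairing with
$\gamma'$ gives $\ip{A^2}{\gamma'}\geq\frac34\|\gamma'\|_2^2-O(\eps)$.
For large $k$ the hypothesis places the spectrum of $A$ in
$[-\frac{33}{128},\frac{33}{32}]$, and so
$A\succeq\frac{32}{33}A^2-\frac54A_-$. Using \eqref{eq:AH} again, we get
\begin{equation}\label{eq:gamma}
 \ip H{\gamma'}\geq\tfrac8{11}\|\gamma'\|_2^2
 -\tfrac54\ip{A_-}{\gamma'}-O(\eps).
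\end{equation}

It remains to restore $r_T$. For any sets $X,Y$ we have
$\|\one_XH\one_Y\|\leq\sqrt{|X||Y|}$, and
$r_{L\setminus\Lambda_0}=O(\eps)$ by the choice of $b_0$. So
\eqref{eq:T} shows that $\ip{r_T}{Hr_T}$ and $\ip{r_T}{Hr_L}$ are
$O(\eps)$. Put $y=r_S-2r_T$. The functions $y$ and $r$ differ only on
$\Lambda$, so $\ip y\one=o(\sqrt k)$. By \eqref{eq:AH} and
\eqref{eq:ell},
\begin{equation}\label{eq:restore}
 \ip{r_0}{Hr_0}+\tfrac12\ip{r_S}{Hr_S}
 =\ell+\tfrac12\ip y{Hy}+O(\eps)
 \geq\ell-\tfrac12\ip y{A_-y}-O(\eps).
\end{equation}
Let $M=\frac58\gamma'+\frac12y\otimes y$. Substituting \eqref{eq:gamma}
and \eqref{eq:restore} into \eqref{eq:noise2} gives
\[
 \eta=\|E'\|_2^2+\|E''\|_2^2
 \geq\ell-\|r_0\|^4+\tfrac5{44}\|\gamma'\|_2^2
 +\|E'\|_2^2-\ip{A_-}M-O(\eps).
\]
Since $y$ vanishes on $L$, \eqref{eq:negative} yields
\[
 \ip{A_-}M-\|E'\|_2^2\leq\tfrac14\|M\|_2^2+O(\eps)
 =\tfrac{25}{256}\|\gamma'\|_2^2+\tfrac1{16}\|y\|^4+O(\eps).
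\]
Finally, $\frac{25}{256}<\frac5{44}$, and
\[
 \|r_0\|^4+\tfrac1{16}\|y\|^4
 \leq\|r_0\|^4+\bigl(\tfrac14\|r_0\|^2+\|r_T\|^2\bigr)^2
 \leq\tfrac{17}{16}\|r\|^4.\qedhere
\]
\end{proof}

The two tail inequalities are now used in succession.
Theorem~\ref{thm:tail} shows that the defect tends to zero, and
Lemma~\ref{lem:local} then shows that it vanishes.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:main}}]
By Proposition~\ref{prop:candidate}, $G^\star_{n,j}$ attains equality in
\eqref{eq:main}. If the theorem is false, then for infinitely many $j$
some other graph attains or exceeds the bound. We apply the results of
this section to such a sequence.

Pass to a subsequence on which $\chi,\eta,\delta,\tau,\ell$ and $\|r\|$
converge. Put $\Delta=\frac12-\lim\tau$ and $x=\lim\|r\|^2$. By
\eqref{eq:r}, \eqref{eq:master} and \eqref{eq:M1},
\begin{equation}\label{eq:limits}
 \lim(\chi+\eta+\delta)\leq\Delta-\Delta^2,\qquad
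 0\leq\frac\Delta2\leq x\leq\lim\delta.
\end{equation}
Hence $\lim(\chi+\eta)\leq\Delta/2-\Delta^2\leq1/16$. Inequality
\eqref{eq:M2} gives $\lim\ell\geq\Delta/2-\Delta x$, so
Theorem~\ref{thm:tail} implies
\[
 0\geq x+\lim\eta-\Delta+\Delta^2
 \geq(1-\Delta)x-\frac{17}{16}x^2-\frac\Delta2+\Delta^2.
\]
The right side is concave in $x\in[\Delta/2,\Delta-\Delta^2]$. Its
values at the two endpoints are
\[
 \frac{15}{64}\Delta^2\qquad\text{and}\qquad
 \Delta\Bigl(\frac12-\Delta(1-\Delta)-\frac{17}{16}\Delta(1-\Delta)^2\Bigr)
 \geq\Delta\Bigl(\frac14-\frac{17}{108}\Bigr).
\]
Both are positive if $\Delta>0$. Therefore $\Delta=0$, and
\eqref{eq:limits} shows that $D_0=\chi+\eta+\delta+|a-1|$ tends to zero.

We claim that $D=O(D_0)$. In this paragraph, ``small'' means
$O(\sqrt{D_0})+o(\sqrt D)$, with the $2$-norm used for operators. Apart
from $\tau$, all eigenvalues of $A$ are $o(1)$ or at least one. By
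\eqref{eq:r} and \eqref{eq:h}, both $\tau-\tau_0$ and the distance from
$h$ to a unit eigenvector for $\tau$ are small. Let $P$ be the spectral
projection of $A$ for $\nu_1,\ldots,\nu_k$. Then
$A-\tau_0h\otimes h-P$ is small, and by \eqref{eq:HA} so is
$H-P-\hat g\otimes\hat g$. Since $Hg-ag=\sqrt n(q-\zeta)$, the vector
$H\hat g-\hat g$ is small, and hence $P\hat g$ is small. It follows that
$F=H^2-H$ is small, which proves the claim. In particular, $D\to0$, and
for large $k$ exactly $k+1$ eigenvalues of $H$ exceed $1/2$.

Next we bound $a$ from below. On $U\setminus U_0$ we have $d<1/2$, so
$\delta\to0$ forces $|U\setminus U_0|=o(k)$. By the choice of $U$, this
means that $U=U_0$. Let $Y$ be the spectral part of $H$ belonging to its
eigenvalues above $1/2$, and put $w(x)=(H-Y)^2(x,x)$. Then
$\int w\leq4\|F\|_2^2=o(1)$. Moreover, $Y^2(x,x)=d(x)-w(x)$, and
$Y^3(x,x)\leq H^3(x,x)+w(x)\leq d(x)^2+w(x)$. For $x\in U$, the operator
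$Y(I-Y/d(x))^2$ is positive semidefinite, and so
\[
 Y(x,x)\geq\frac{2Y^2(x,x)}{d(x)}-\frac{Y^3(x,x)}{d(x)^2}\geq1-8w(x).
\]
Since $Y$ has rank $k+1$ and $\|Y\|_2^2\leq m$, we obtain
\[
 \frac ma=|U|\leq\tr Y+O(D)\leq\sqrt{(k+1)m}+O(D).
\]
Thus $m\leq(k+1)a^2+O(D)$. On the other hand, \eqref{eq:M1} gives
$\tau_0-\tau\leq O(D)$, and then \eqref{eq:trace} gives
$m\geq k+a^2-O(D)$. Consequently $a\geq1-O(D/k)$.

Since $\tau$ and $\tau_0$ both tend to $1/2$, \eqref{eq:M2} yields
$\tau_0^2-\tau^2\leq2\max(\ell,0)+o(D)$. Combining this with
\eqref{eq:master}, the bound on $a$ and Lemma~\ref{lem:local}, we get
\[
 D_0\leq2\max(\ell,0)+o(D)\leq\eta+o(D).
\]
Comparison of the outer terms gives $\delta=o(D)$. Then $\ell=o(D)$ by
\eqref{eq:r}, and the first inequality gives $D_0=o(D)$. As $D=O(D_0)$,
we conclude that $D=0$ for all large $k$ in the subsequence.

For these $k$ we have $H^2=H$. Every vertex of $H$ therefore has degree
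zero or one, and adjacent vertices have the same neighborhood. So $H$
consists of $m$ disjoint looped cliques of weight one and isolated
vertices. By \eqref{eq:h}, $\tau_0$ is an eigenvalue of $A$, and it must
equal $\tau$ because $\eta=0$. Now \eqref{eq:trace} gives $m=k+1$, and
Proposition~\ref{prop:candidate} forces the total weight to be
$(4k+3)/2$. Each of the $j+2$ cliques thus contains the fraction
$2/(4j+7)$ of the vertices, and $G$ is the extremal graph of the
theorem. This contradicts the choice of the sequence.
\end{proof}

\end{document}
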